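\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ind}{\mathbf 1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Distance to monotonicity on random subgrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f \colon [n]^d \to \{0,1\}$ be at distance $\eps$ from monotonicity. We show that restricting $f$ to a random subgrid, with $k$ values sampled on each axis, lowers this distance by at most $3\sqrt{\eps d/k}$ in expectation, and that this is best possible up to the constant. Thus side length $k = \Theta(d/\eps)$ is necessary and sufficient for domain reduction. This answers a question of Black, Chakrabarty, and Seshadhri (``Domain Reduction for Monotonicity Testing'', SODA 2020), whose bounds were $\Omega(\sqrt d)$ and $O((d/\eps)^7)$. It also determines, up to a factor of $\log d$, how many samples are needed to estimate the distance to monotonicity under an unknown product distribution. The proof splits a dual witness into one-dimensional witnesses without increasing its $L^2$ norm, by means of hyperplane separation and a directed Efron--Stein inequality.
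\end{abstract}

\section{Introduction}

Given a probability measure $\rho$ on $\R^d$ and a Borel function $f \colon \R^d \to \{0,1\}$, we write
\[
    \eps_\rho(f) = \inf_g \rho(f \ne g)
\]
for the distance of $f$ to monotonicity. Here $g$ ranges over Borel Boolean functions with $g(x) \le g(y)$ whenever $x \le y$ coordinatewise. The basic example is the uniform measure on the hypergrid $[n]^d$. Deciding with few queries whether this distance is zero or at least $\eps$ is one of the oldest problems in property testing (see, e.g., \cite{dodis,fischer,goldreich}). For $n = 2$, Khot, Minzer, and Safra \cite{kms} showed that $\tilde O(\sqrt d/\eps^2)$ queries suffice. For larger grids one would like bounds which do not depend on $n$, and a standard way to get them is to pass to a random subgrid.

Let $\mu = \mu_1 \otimes \dots \otimes \mu_d$ be a product probability measure on $\R^d$. Draw $X_{i,j} \sim \mu_i$ independently for $i \in [d]$ and $j \in [k]$, and set
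\[
    \nu = \nu_1 \otimes \dots \otimes \nu_d, \qquad \nu_i = \frac1k \sum_{j=1}^k \delta_{X_{i,j}}.
\]
We call $\nu$ a \emph{random subgrid of side $k$}. How large does $k$ have to be for $\eps_\nu(f)$ to be comparable to $\eps = \eps_\mu(f)$? On the line $[n]$, Berman, Raskhodnikova, and Yaroslavtsev \cite{bry} proved
\[
    \E\, \eps_\nu(f) \ge \eps - 5\sqrt{\eps/k}.
\]
In higher dimensions, the domain reduction theorem of Black, Chakrabarty, and Seshadhri \cite{bcs20} states that
\[
    \E\, \eps_\nu(f) \ge \eps - C d/k^{1/7},
\]
so that $k = O((d/\eps)^7)$ preserves half of the distance. This theorem is what makes their $d^{1/2+o(1)}$-query tester \cite{bcs23} independent of $n$, and what extends it to product measures on $\R^d$. They also showed that $k = \Omega(\sqrt d)$ is necessary, and left the best dependence on $k$ and $d$ as an open question \cite[Section 1.1]{bcs20}. Harms and Yoshida \cite{hy} later replaced the subgrid by a related coarsening, which allows one to test monotonicity using $\tilde O((d/\eps)^3)$ samples from $\mu$.

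We answer this question up to constant factors, simultaneously in $d$, $k$ and $\eps$.

\begin{theorem} \label{thm:main}
    Let $\mu$ be a product probability measure on $\R^d$, let $f \colon \R^d \to \{0,1\}$ be a Borel function, and set $\eps = \eps_\mu(f)$. For every $k \ge 1$, a random subgrid $\nu$ of side $k$ satisfies
    \[
        \eps - 3\sqrt{\frac{\eps d}{k}} \le \E\, \eps_\nu(f) \le \eps
        \qquad \text{and} \qquad
        \E\, |\eps_\nu(f) - \eps| \le 4\sqrt{\frac{\eps d}{k}}.
    \]
\end{theorem}

\begin{theorem} \label{thm:lower}
    Let $d \ge 1$ and $n \ge 4d$, and let $\mu$ be uniform on $[n]^d$. There exists $f \colon [n]^d \to \{0,1\}$ such that $\eps = \eps_\mu(f)$ lies between $d/(2n)$ and $d/n$ and, for every $k \ge 1$, a random subgrid $\nu$ of side $k$ satisfies
    \[
        \E\, \eps_\nu(f) \le \eps - \frac14 \min\left\{ \eps, \sqrt{\frac{\eps d}{k}} \right\}
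        \qquad \text{and} \qquad
        \E\, \eps_\nu(f) \le \frac{2 \eps^2 k}{d}.
    \]
\end{theorem}

In particular, $k \ge 36 d/\eps$ always gives $\E\, \eps_\nu(f) \ge \eps/2$, whereas $k < d/(4\eps)$ may fail to do so. Running the tester of \cite{bcs23} on the subgrid, one can therefore test monotonicity under an unknown product measure with $O(d/\eps)$ samples. The saving here is in samples, not in queries. Since the error in Theorem \ref{thm:main} is additive, it also applies to estimating the distance, where no other method can do much better.

\begin{cor} \label{cor:estimate}
    There exists a constant $c > 0$ with the following property. Consider algorithms which may query $f$ freely, receive independent samples from an unknown product measure $\mu$ on $\R^d$, and output $\eps_\mu(f)$ up to additive error $\delta$ with probability at least $9/10$. Then $\lceil 800\, d/\delta^2 \rceil$ samples suffice for every $f$. If $1/d \le \delta \le c$, then there is an $f$ for which $c\, d/(\delta^2 \log d)$ samples are necessary.
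\end{cor}

\paragraph{Proof overview.}
The distance to monotonicity is the value of a linear program, so it is certified by a dual witness. This is a function $h$ with $|h| \le 1$ and $\int h^2 \, d\mu \le 2\eps$ such that
\[
    \int h f \, d\mu = \eps
    \qquad \text{and} \qquad
    \int h g \, d\mu \le 0 \quad \text{for every monotone } g.
\]
We show that the same $h$ is still an approximate witness for $\nu$. Duality of this kind was used by Alon, Fernandez de la Vega, Kannan, and Karpinski \cite{afkk} for sampling dense constraint satisfaction problems. Bender and Krauthgamer \cite{bk} and Nenadov and Verlinde \cite{nv} combined it with estimates for Rademacher processes, for Max-Cut and for positive semidefiniteness respectively.

The difficulty is that $g$ may be chosen after the subgrid is revealed. If $d = 1$, then $g$ is a threshold, and a maximal inequality for random walks bounds the expected maximum of $\int hg \, d\nu$ by $2\|h\|/\sqrt k$, where the norm is that of $L^2(\mu)$. The same bound holds in any dimension if $h$ is a \emph{one-dimensional} witness, that is, if $\int hg \, d\mu \le 0$ for all $g$ which are monotone in one fixed coordinate. Sampling the axes one after another would pay this price $d$ times, and lead to $k = O(d^2/\eps)$.

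Instead, we write $h$ as a sum of one-dimensional witnesses, one for each coordinate, which behave as if they were orthogonal (see Lemma \ref{lemma:split}):
\[
    h = h_1 + \dots + h_d, \qquad \|h_1\|^2 + \dots + \|h_d\|^2 \le \|h\|^2.
\]
The total loss is then at most $2\sum_i \|h_i\|/\sqrt k \le 2\sqrt{2 \eps d/k}$. By hyperplane separation, such a splitting exists provided that the squared $L^2$ distance of any real function $w$ to the monotone functions is at most the sum of its squared distances to monotonicity in the individual coordinates. To prove this inequality, we repair one coordinate at a time,
\[
    w = w_0 \xrightarrow{\ P_1\ } w_1 \xrightarrow{\ P_2\ } \cdots \xrightarrow{\ P_d\ } w_d,
\]
where $P_i$ is isotonic regression along the $i$th coordinate. No step undoes an earlier one, so $w_d$ is monotone, and the squared norms along this chain telescope.

\paragraph{Use of AI.} This paper, including its proofs, was written by an AI system. It has not been checked by a human.

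\section{Preliminaries}

Unless stated otherwise, we work on a finite grid $\Omega = [n_1] \times \dots \times [n_d]$ with a product measure $\mu$ which gives every point positive mass. Inner products and norms of functions $\Omega \to \R$ are those of $L^2(\mu)$. An \emph{$i$-line} is a subset of $\Omega$ obtained by fixing all coordinates except the $i$th. Let
\[
    \cM_i = \{ g \colon \Omega \to \R \; : \; g \text{ is non-decreasing on every $i$-line} \},
    \qquad
    \cM = \cM_1 \cap \dots \cap \cM_d.
\]
These are closed convex cones, and $\cM$ consists of all real-valued monotone functions. The polar of a cone $\cK$ is
\[
    \cK^\circ = \{ h \; : \; \langle h, g \rangle \le 0 \text{ for every } g \in \cK \}.
\]
We denote by $P_i w$ the point of $\cM_i$ closest to $w$. As for the projection onto any closed convex cone, we have
\begin{equation} \label{eq:projection}
    w - P_i w \in \cM_i^\circ \qquad \text{and} \qquad \langle w - P_i w, P_i w \rangle = 0.
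\end{equation}

We need convex duality in two forms: the hyperplane separation theorem and the minimax theorem (see \cite{sion}).

\begin{theorem} \label{thm:duality}
    Let $\cK$ be a non-empty compact convex subset of a finite-dimensional inner product space.
    \begin{itemize}
        \item[(i)] If $h \notin \cK$, then there exists $w$ such that $\langle h, w \rangle > \max_{v \in \cK} \langle v, w \rangle$.
        \item[(ii)] If $\cL$ is non-empty and convex, then $\inf_{v \in \cL} \max_{h \in \cK} \langle h, v \rangle = \max_{h \in \cK} \inf_{v \in \cL} \langle h, v \rangle$.
    \end{itemize}
\end{theorem}

The next lemma is a known property of isotonic regression, which underlies the sequential isotonisation of \cite{cfg}. Its analogue for sorting is used in \cite{dodis,goldreich}.

\begin{lemma} \label{lemma:preserve}
    For all $i, j \in [d]$, if $w \in \cM_j$ then $P_i w \in \cM_j$.
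\end{lemma}
\begin{proof}
    We may assume $i \ne j$. The cone $\cM_i$ constrains each $i$-line separately, and the restriction of $\mu$ to any $i$-line is proportional to $\mu_i$. Hence $P_i$ acts on every $i$-line by the same map $P$, namely isotonic regression with weights $\mu_i$. It is given by the classical max--min formula (see \cite[Chapter 1]{rwd}),
    \[
        (Pu)(s) = \max_{a \le s} \, \min_{b \ge s} \, \frac{\sum_{t=a}^b \mu_i(t) u(t)}{\sum_{t=a}^b \mu_i(t)}.
    \]
    In particular, $u \le u'$ pointwise implies $Pu \le Pu'$ pointwise. Apply this to the restrictions of $w$ to two $i$-lines which differ only in the $j$th coordinate.
\end{proof}

A monotone Boolean function on a finite subset of $\R^d$ extends to a monotone Borel function on $\R^d$, by taking the upward closure of the set where it equals $1$. Thus, for a finitely supported measure, points of mass zero can be ignored. We can also merge consecutive values which the function does not distinguish.

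\begin{lemma} \label{lemma:merge}
    Let $\pi(x) = (\pi_1(x_1), \dots, \pi_d(x_d))$, where each $\pi_i \colon \R \to [n_i]$ is non-decreasing, and let $F \colon \Omega \to \{0,1\}$. For every product probability measure $\rho$ on $\R^d$, with image $\pi_* \rho$ under $\pi$, we have
    \[
        \eps_\rho(F \circ \pi) = \eps_{\pi_* \rho}(F).
    \]
\end{lemma}
\begin{proof}
    If $G$ is monotone on $\Omega$, then $G \circ \pi$ is monotone on $\R^d$, so the left-hand side is at most the right-hand side. Conversely, let $g$ be a monotone Borel Boolean function on $\R^d$. For each $i$ and each $a \in [n_i]$ with $\rho_i(\pi_i^{-1}(a)) > 0$, independently draw $y_{i,a}$ from $\rho_i$ conditioned on $\pi_i^{-1}(a)$. Since $y_{i,a}$ increases with $a$, the random function
    \[
        G(a_1, \dots, a_d) = g(y_{1,a_1}, \dots, y_{d,a_d})
    \]
    is monotone on the support of $\pi_* \rho$. The point at which $g$ is evaluated has law $\rho$ conditioned on $\pi^{-1}(a_1, \dots, a_d)$. Therefore $\eps_{\pi_* \rho}(F) \le \E\, \pi_*\rho(F \ne G) = \rho(F \circ \pi \ne g)$.
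\end{proof}

In \cite{bcs20}, repeated samples are kept as distinct neighbouring values, so that the restriction of $f$ is a function on $[k]^d$. By Lemma \ref{lemma:merge}, its distance to monotonicity is exactly $\eps_\nu(f)$.

Our last preliminary result controls the effect of sampling on a one-dimensional witness.

\begin{lemma} \label{lemma:line}
    Let $i \in [d]$ and $h \in \cM_i^\circ$. For a random subgrid $\nu$ of side $k$, we have
    \[
        \E \max_g \int h g \, d\nu \le \frac{2\|h\|}{\sqrt k},
    \]
    where the maximum is over all $\{0,1\}$-valued $g \in \cM_i$.
\end{lemma}
\begin{proof}
    Write points of $\Omega$ as $(s, z)$, where $s$ is the $i$th coordinate, and let $\mu_{-i}$ and $\nu_{-i}$ be the marginals of $\mu$ and $\nu$ on $z$. On each $i$-line, $g$ is a threshold function. Hence the maximum equals $\sum_z \nu_{-i}(z) W_z$, where
    \[
        W_z = \max_{\theta \in [n_i + 1]} \frac1k \sum_{j=1}^k h(X_{i,j}, z) \, \ind\{X_{i,j} \ge \theta\}.
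    \]
    Fix $z$. The indicator of $\{(s,z) : s \ge \theta\}$ belongs to $\cM_i$, and $\mu_{-i}(z) > 0$. As $h \in \cM_i^\circ$, every summand above has non-positive expectation, so centring the summands can only increase $W_z$. Let $\sigma_1, \dots, \sigma_k$ be independent Rademacher random variables, independent of the sample. The usual symmetrisation argument (see, e.g., \cite{lt}) gives
    \[
        \E\, W_z \le \frac2k \, \E R, \qquad \text{where} \qquad
        R = \max_{\theta \in [n_i+1]} \sum_{j=1}^k \sigma_j h(X_{i,j}, z) \, \ind\{X_{i,j} \ge \theta\}.
    \]

    Condition on the sample, and list the indices $j$ in non-increasing order of $X_{i,j}$. Every sum in the definition of $R$ is then a partial sum, possibly empty, of
    \[
        S = \sum_{j=1}^k \sigma_j h(X_{i,j}, z),
    \]
    whose terms are independent and symmetric. By L\'evy's maximal inequality, $\Pr[R > r] \le 2\Pr[S > r] = \Pr[|S| > r]$ for all $r \ge 0$. Integrating over $r$ and over the sample, we get $\E R \le \E |S| \le (\E S^2)^{1/2}$. Thus
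    \[
        \E\, W_z \le \frac{2}{\sqrt k} \Bigl( \sum_s \mu_i(s) h(s,z)^2 \Bigr)^{1/2}.
    \]
    Finally, $\nu_{-i}(z)$ is independent of $W_z$ and has mean $\mu_{-i}(z)$. By Cauchy--Schwarz,
    \[
        \E \sum_z \nu_{-i}(z) W_z
        \le \frac{2}{\sqrt k} \sum_z \mu_{-i}(z) \Bigl( \sum_s \mu_i(s) h(s,z)^2 \Bigr)^{1/2}
        \le \frac{2\|h\|}{\sqrt k}. \qedhere
    \]
\end{proof}

\section{Splitting the witness}

We first produce the witness described in the overview. For the uniform measure, one may take $h$ to be $1$ on the lower endpoints and $-1$ on the upper endpoints of a maximum matching of violating pairs \cite{fischer}. The minimax theorem gives the same conclusion for arbitrary weights.

\begin{lemma} \label{lemma:witness}
    Let $f \colon \Omega \to \{0,1\}$ and $\eps = \eps_\mu(f)$. There exists $h \in \cM^\circ$ such that
    \[
        |h| \le 1, \qquad \langle h, f \rangle = \eps, \qquad \|h\|^2 \le 2\eps.
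    \]
\end{lemma}
\begin{proof}
    Let $\cK$ be the set of functions $h$ with $0 \le (2f-1)h \le 1$ pointwise. For $g \in \cM$, each function $\ind\{g > t\}$ is monotone and Boolean. Writing $a_+ = \max\{a, 0\}$, we thus have
    \[
        \max_{h \in \cK} \langle h, f - g \rangle
        = \int \bigl( f (1-g)_+ + (1-f) g_+ \bigr) \, d\mu
        \ge \int_0^1 \mu\bigl(f \ne \ind\{g > t\}\bigr) \, dt
        \ge \eps.
    \]
    By Theorem \ref{thm:duality}(ii) with $\cL = f - \cM$, some $h \in \cK$ satisfies $\langle h, f - g \rangle \ge \eps$ for all $g \in \cM$. As $\cM$ is a cone, this forces $h \in \cM^\circ$, and $g = 0$ gives $\langle h, f \rangle \ge \eps$. After multiplying $h$ by a number in $[0,1]$, we may assume $\langle h, f \rangle = \eps$. Both constant functions $1$ and $-1$ belong to $\cM$, so $\langle h, 1 \rangle = 0$. Therefore
    \[
        \|h\|^2 \le \int |h| \, d\mu = \langle h, 2f - 1 \rangle = 2\eps. \qedhere
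    \]
\end{proof}

The splitting of $h$ rests on the following inequality. If `non-decreasing' is replaced by `constant' in the definition of $\cM_i$, it becomes the Efron--Stein inequality. For Boolean functions, and up to a constant factor, it is the dimension reduction of Dodis et al.\ \cite{dodis}. Directed $L^2$ Poincar\'e inequalities of the same kind were proved using a directed heat flow by Ferreira Pinto Jr.\ \cite{fp} on $[0,1]^d$, and by Fei and Ferreira Pinto Jr.\ \cite{ffp} on $\{0,1\}^d$. The telescoping below is a version for cones of Sen's inequality for products of orthogonal projections \cite{sen}.

\begin{lemma} \label{lemma:efron_stein}
    For every $w \colon \Omega \to \R$,
    \[
        \min_{g \in \cM} \|w - g\|^2 \le \sum_{i=1}^d \|w - P_i w\|^2.
    \]
\end{lemma}
\begin{proof}
    Set $w_0 = w$ and, for $i = 1, \dots, d$, let $w_i = P_i w_{i-1}$ and $r_i = w_{i-1} - w_i$. By Lemma \ref{lemma:preserve} and induction, $w_i \in \cM_1 \cap \dots \cap \cM_i$. In particular, $w_d \in \cM$. By \eqref{eq:projection}, we have $r_i \in \cM_i^\circ$ and $\|w_{i-1}\|^2 = \|w_i\|^2 + \|r_i\|^2$. Summing over $i$ gives
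    \[
        w - w_d = \sum_{i=1}^d r_i \qquad \text{and} \qquad \|w\|^2 - \|w_d\|^2 = \sum_{i=1}^d \|r_i\|^2.
    \]
    Hence
    \[
        \|w - w_d\|^2
        = 2\langle w - w_d, w \rangle - \bigl( \|w\|^2 - \|w_d\|^2 \bigr)
        = \sum_{i=1}^d \bigl( 2\langle r_i, w \rangle - \|r_i\|^2 \bigr).
    \]
    Since $r_i \in \cM_i^\circ$ and $P_i w \in \cM_i$, we have $\langle r_i, P_i w \rangle \le 0$. The $i$th summand is therefore at most
    \[
        2\langle r_i, w - P_i w \rangle - \|r_i\|^2 \le \|w - P_i w\|^2. \qedhere
    \]
\end{proof}

We now dualise Lemma \ref{lemma:efron_stein}.

\begin{lemma} \label{lemma:split}
    For every $h \in \cM^\circ$ there exist $h_1 \in \cM_1^\circ, \dots, h_d \in \cM_d^\circ$ such that
    \[
        h = \sum_{i=1}^d h_i \qquad \text{and} \qquad \sum_{i=1}^d \|h_i\|^2 \le \|h\|^2.
    \]
\end{lemma}
\begin{proof}
    The set
    \[
        \cK = \Bigl\{ \sum_{i=1}^d h_i \; : \; h_i \in \cM_i^\circ \text{ for all } i, \ \sum_{i=1}^d \|h_i\|^2 \le \|h\|^2 \Bigr\}
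    \]
    contains $0$, and it is compact and convex as a linear image of a compact convex set. We need to show $h \in \cK$. By Theorem \ref{thm:duality}(i), it suffices to find, for any given $w$, some $v \in \cK$ with $\langle h, w \rangle \le \langle v, w \rangle$.

    Let $u_i = w - P_i w$ and $D = (\sum_i \|u_i\|^2)^{1/2}$. By Lemma \ref{lemma:efron_stein}, there is $g \in \cM$ with $\|w - g\| \le D$. As $h \in \cM^\circ$,
    \[
        \langle h, w \rangle \le \langle h, w - g \rangle \le \|h\| D.
    \]
    If $D = 0$, take $v = 0$. Otherwise, take
    \[
        v = \frac{\|h\|}{D} \sum_{i=1}^d u_i.
    \]
    By \eqref{eq:projection}, we have $u_i \in \cM_i^\circ$ and $\langle u_i, w \rangle = \|u_i\|^2$. Thus $v \in \cK$ and $\langle v, w \rangle = \|h\| D$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Each point $(X_{1,j_1}, \dots, X_{d,j_d})$ of the subgrid has law $\mu$, so
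    \begin{equation} \label{eq:unbiased}
        \E \int \varphi \, d\nu = \int \varphi \, d\mu
    \end{equation}
    for every bounded Borel function $\varphi$. We begin with the case where $\mu$ is supported on a finite grid $\Omega$. After deleting values of mass zero, we are in the setting of the previous two sections.

    Let $h$ be given by Lemma \ref{lemma:witness}, and split it as $h = h_1 + \dots + h_d$ using Lemma \ref{lemma:split}. Since $|h| \le 1$, every monotone Boolean $g$ satisfies
    \[
        \nu(f \ne g) \ge \int h (f - g) \, d\nu = \int h f \, d\nu - \sum_{i=1}^d \int h_i g \, d\nu.
    \]
    Such a $g$ belongs to every $\cM_i$. Therefore
    \[
        \eps_\nu(f) \ge \int h f \, d\nu - \sum_{i=1}^d \max_{g_i} \int h_i g_i \, d\nu,
    \]
    where $g_i$ ranges over the $\{0,1\}$-valued members of $\cM_i$. By \eqref{eq:unbiased}, the first term has expectation $\langle h, f \rangle = \eps$. Applying Lemma \ref{lemma:line} to each $h_i$, and then Cauchy--Schwarz, we obtain
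    \begin{equation} \label{eq:expectation}
        \E\, \eps_\nu(f)
        \ge \eps - \frac{2}{\sqrt k} \sum_{i=1}^d \|h_i\|
        \ge \eps - 2\sqrt{\frac dk} \, \|h\|
        \ge \eps - \sqrt{\frac{8 \eps d}{k}}
        \ge \eps - 3\sqrt{\frac{\eps d}{k}}.
    \end{equation}

    For the other direction, let $B$ be the set on which $f$ differs from a closest monotone function with respect to $\mu$. Then $\mu(B) = \eps$ and $\eps_\nu(f) \le \nu(B)$, so \eqref{eq:unbiased} gives $\E\, \eps_\nu(f) \le \eps$. Reading the second index of $X_{i,j}$ modulo $k$, we can write
    \[
        \nu(B) = \frac{1}{k^d} \sum_{s \in [k]^d} \ \frac1k \sum_{j=1}^k \ind\{ (X_{1,j+s_1}, \dots, X_{d,j+s_d}) \in B \}.
    \]
    For each $s$, the inner sum is binomial with parameters $k$ and $\eps$. By the triangle inequality, $\E |\nu(B) - \eps| \le \sqrt{\eps/k}$. As $\nu(B) - \eps$ has mean zero, it follows that
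    \[
        2\, \E (\eps_\nu(f) - \eps)_+ \le 2\, \E (\nu(B) - \eps)_+ \le \sqrt{\eps/k}.
    \]
    Together with \eqref{eq:expectation} and the identity $|a| = 2a_+ - a$, this yields
    \[
        \E\, |\eps_\nu(f) - \eps| \le \sqrt{\frac{\eps}{k}} + 3\sqrt{\frac{\eps d}{k}} \le 4\sqrt{\frac{\eps d}{k}}.
    \]

    It remains to treat an arbitrary product measure $\mu$ on $\R^d$. Let $\gamma > 0$. Finite unions of products of intervals form an algebra which generates the Borel sets. Hence there are a finite grid $\Omega$, a map $\pi \colon \R^d \to \Omega$ as in Lemma \ref{lemma:merge}, and $F \colon \Omega \to \{0,1\}$ such that $\mu(f \ne F \circ \pi) \le \gamma$. By Lemma \ref{lemma:merge}, every product probability measure $\rho$ satisfies
    \[
        |\eps_\rho(f) - \eps_{\pi_* \rho}(F)| \le \rho(f \ne F \circ \pi).
    \]
    The right-hand side is at most $\gamma$ for $\rho = \mu$, and by \eqref{eq:unbiased} it has expectation at most $\gamma$ for $\rho = \nu$. Moreover, $\pi_* \nu$ is a random subgrid of side $k$ for the measure $\pi_* \mu$. Applying the finite case to $F$ and letting $\gamma \to 0$ proves all the claimed inequalities.
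\end{proof}

\section{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:estimate}}

Both lower bounds use the same function. It is a variant of the `Centrist' function behind the $\Omega(\sqrt d)$ bound in \cite{bcs20}, chosen so that its distance to monotonicity can be computed exactly.

Let $a_i, b_i \in [3]^d$ be the points obtained from $(1, \dots, 1)$ by changing the $i$th coordinate to $2$ and to $3$, respectively. Define $F \colon [3]^d \to \{0,1\}$ to be $0$ at $(1, \dots, 1), b_1, \dots, b_d$, and $1$ elsewhere. For every probability measure $\rho$ on $[3]^d$,
\begin{equation} \label{eq:example}
    \eps_\rho(F) = \sum_{i=1}^d \min\{ \rho(a_i), \rho(b_i) \}.
\end{equation}
Indeed, the pairs $\{a_i, b_i\}$ are disjoint, and each of them violates monotonicity. Conversely, after changing $F$ at the lighter point of each pair, its zero set consists of $(1, \dots, 1)$ and some of the pairs $\{a_i, b_i\}$. Such a set is downward closed.

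\begin{proof}[Proof of Theorem \ref{thm:lower}]
    Let $f = F \circ \pi$, where each $\pi_i$ sends $n-1$ to $2$, $n$ to $3$, and all smaller values to $1$. By Lemma \ref{lemma:merge} and \eqref{eq:example},
    \[
        \eps = \frac dn \Bigl( 1 - \frac2n \Bigr)^{d-1},
    \]
    which lies between $d/(2n)$ and $d/n$ as $n \ge 4d$. In particular, $\lambda := k/n \le 2\eps k/d$.

    Let $N$ and $N'$ count the occurrences of $n-1$ and of $n$ among $X_{1,1}, \dots, X_{1,k}$. Using Lemma \ref{lemma:merge} and \eqref{eq:example} again, together with the independence of $\nu_1, \dots, \nu_d$, we get
    \[
        \E\, \eps_\nu(f) = d \Bigl( 1 - \frac2n \Bigr)^{d-1} \frac{\E \min\{N, N'\}}{k} = \frac{\eps}{\lambda} \, \E \min\{N, N'\}.
    \]
    Since $\min\{N, N'\} \le NN'$ and $\E NN' = k(k-1)/n^2 \le \lambda^2$, this is at most $\eps\lambda \le 2\eps^2 k/d$, which is the second claim.

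    For the first, let $Y = N - N'$, so that $\E \min\{N, N'\} = \lambda - \E|Y|/2$. The variable $Y$ is a sum of $k$ independent symmetric variables with values in $\{-1, 0, 1\}$, each non-zero with probability $2/n$. Thus $\E Y^2 = 2\lambda$ and $\E Y^4 \le 2\lambda + 12\lambda^2$. By H\"older's inequality,
    \[
        \E |Y| \ge \frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}} \ge \frac{2\lambda}{\sqrt{1 + 6\lambda}}.
    \]
    We conclude that
    \[
        \eps - \E\, \eps_\nu(f)
        \ge \frac{\eps}{\sqrt{1 + 6\lambda}}
        \ge \frac{\eps}{\sqrt{1 + 12 \eps k/d}}
        \ge \frac14 \min\left\{ \eps, \sqrt{\frac{\eps d}{k}} \right\}. \qedhere
    \]
\end{proof}

For the corollary we use the lower bound for tolerant uniformity testing due to Canonne, Jain, Kamath, and Li \cite{cjkl}, which extends a result of Valiant and Valiant \cite{vv}. For a distribution $p$ on $[d]$, let
\[
    \tau(p) = 1 - \sum_{i=1}^d \min\{p_i, 1/d\}
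\]
be its total variation distance from the uniform distribution.

\begin{theorem} \label{thm:uniformity}
    There exists $c_0 > 0$ such that, for all $d \ge 1/c_0$ and $0 < \gamma \le c_0$, distinguishing $\tau(p) \le \gamma$ from $\tau(p) \ge 2\gamma$ with probability at least $4/5$ requires at least $c_0 d/(\gamma^2 \log d)$ samples from $p$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:estimate}]
    The coordinates of $k = \lceil 800\, d/\delta^2 \rceil$ samples from $\mu$ form a random subgrid $\nu$ of side $k$. Query $f$ on this subgrid and output $\eps_\nu(f)$. Constant functions are monotone, so $\eps_\mu(f) \le 1/2$, and Theorem \ref{thm:main} bounds the expected error by $\delta/10$. The upper bound follows from Markov's inequality.

    For the lower bound, let $p$ be an unknown distribution on $[d]$, and generate $x \in [3]^d$ as follows. Draw a $\mathrm{Poisson}(1)$ number of samples from $p$, and set $x_i = 2$ if $i$ is among them. Independently for each remaining $i$, set $x_i = 3$ with probability $1/d$, and $x_i = 1$ otherwise. The numbers of occurrences of different $i$ are independent Poisson variables, so $x$ follows a product measure $\mu$ with
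    \[
        \mu_i(1) = e^{-p_i}(1 - 1/d), \qquad \mu_i(2) = 1 - e^{-p_i}, \qquad \mu_i(3) = e^{-p_i}/d.
    \]
    Set $\kappa = e^{-1}(1 - 1/d)^{d-1} \ge e^{-2}$. Then $\mu(a_i) = \kappa(e^{p_i} - 1)$ and $\mu(b_i) = \kappa/d$, so \eqref{eq:example} gives
    \[
        \eps_\mu(F) = \kappa \sum_{i=1}^d \min\{ e^{p_i} - 1, 1/d \}.
    \]
    As $t \le e^t - 1 \le t + t^2$ on $[0,1]$, the $i$th minimum differs from $\min\{p_i, 1/d\}$ by at most $1/d^2$. Hence
    \[
        \bigl| \eps_\mu(F)/\kappa - (1 - \tau(p)) \bigr| \le 1/d \le \delta.
    \]
    An estimate of $\eps_\mu(F)$ with error at most $\delta$ thus determines $\tau(p)$ with error at most $(e^2 + 1)\delta < 9\delta$. This is enough to distinguish $\tau(p) \le 18\delta$ from $\tau(p) \ge 36\delta$.

    Suppose an algorithm produces such an estimate from $k$ samples of $\mu$, with probability at least $9/10$. Simulating it takes a $\mathrm{Poisson}(k)$ number of samples from $p$, which exceeds $10k$ with probability at most $1/10$. Answering arbitrarily in that event, we obtain a test which uses at most $10k$ samples and succeeds with probability at least $4/5$. If $c$ is small enough, then $1/d \le \delta \le c$ allows us to apply Theorem \ref{thm:uniformity} with $\gamma = 18\delta$, and
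    \[
        k \ge \frac{c_0\, d}{10\,(18\delta)^2 \log d} \ge \frac{c\, d}{\delta^2 \log d}. \qedhere
    \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{afkk}
N.~Alon, W.~Fernandez de la Vega, R.~Kannan, and M.~Karpinski.
Random sampling and approximation of MAX-CSPs.
\emph{J. Comput. System Sci.}, 67(2):212--243, 2003.

\bibitem{bk}
I.~Bender and R.~Krauthgamer.
Optimal sample complexity for Max-Cut.
arXiv:2611.03205, 2026.

\bibitem{bry}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing.
In \emph{STOC}, 2014.

\bibitem{bcs20}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
Domain reduction for monotonicity testing: a $o(d)$ tester for Boolean functions in $d$-dimensions.
In \emph{SODA}, 2020. arXiv:1811.01427.

\bibitem{bcs23}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
A $d^{1/2+o(1)}$ monotonicity tester for Boolean functions on $d$-dimensional hypergrids.
In \emph{FOCS}, 2023. arXiv:2304.01416.

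\bibitem{cjkl}
C.~L. Canonne, A.~Jain, G.~Kamath, and J.~Li.
The price of tolerance in distribution testing.
In \emph{COLT}, 2022. arXiv:2106.13414.

\bibitem{cfg}
V.~Chernozhukov, I.~Fern\'andez-Val, and A.~Galichon.
Improving point and interval estimators of monotone functions by rearrangement.
\emph{Biometrika}, 96(3):559--575, 2009.

\bibitem{dodis}
Y.~Dodis, O.~Goldreich, E.~Lehman, S.~Raskhodnikova, D.~Ron, and A.~Samorodnitsky.
Improved testing algorithms for monotonicity.
In \emph{RANDOM}, 1999.

\bibitem{ffp}
Y.~Fei and R.~Ferreira Pinto Jr.
On the spectral expansion of monotone subsets of the hypercube.
In \emph{RANDOM}, 2025.

\bibitem{fp}
R.~Ferreira Pinto Jr.
Directed isoperimetry and monotonicity testing: a dynamical approach.
In \emph{FOCS}, 2024.

\bibitem{fischer}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky.
Monotonicity testing over general poset domains.
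In \emph{STOC}, 2002.

\bibitem{goldreich}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity.
\emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem{hy}
N.~Harms and Y.~Yoshida.
Downsampling for testing and learning in product distributions.
In \emph{ICALP}, 2022. arXiv:2007.07449.

\bibitem{kms}
S.~Khot, D.~Minzer, and M.~Safra.
On monotonicity testing and Boolean isoperimetric-type theorems.
\emph{SIAM J. Comput.}, 47(6):2238--2276, 2018.

\bibitem{lt}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{nv}
R.~Nenadov and L.~Verlinde.
Positive semidefiniteness of random submatrices.
arXiv preprint, 2026.

\bibitem{rwd}
T.~Robertson, F.~T. Wright, and R.~L. Dykstra.
\emph{Order Restricted Statistical Inference}.
Wiley, 1988.

\bibitem{sen}
P.~Sen.
Achieving the Han--Kobayashi inner bound for the quantum interference channel by sequential decoding.
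arXiv:1109.0802, 2011.

\bibitem{sion}
M.~Sion.
On general minimax theorems.
\emph{Pacific J. Math.}, 8(1):171--176, 1958.

\bibitem{vv}
G.~Valiant and P.~Valiant.
The power of linear estimators.
In \emph{FOCS}, 2011.

\end{thebibliography}

\end{document}
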